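\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\def\b{\beta}
\def\s{\sigma}
\def\l{\lambda}
\def\e{\varepsilon}
\def\HH{{\mathcal H}}
\def\BB{{\mathcal B}}
\def\SB{\beta_{\mathrm{SB}}}
\def\tn{t_{\mathrm{nGS}}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Mean-field spin-flip dynamics at any temperature:\\
Counting bad magnetizations under cooling, heating and external fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider mean-field Ising models with an arbitrary analytic initial Hamiltonian, evolving with arbitrary positive analytic spin-flip rates. We prove that a magnetization is bad for the time-evolved measure exactly when it has several optimal histories, and that the number of bad magnetizations is bounded uniformly in time. For all large times we determine this number, and the limiting positions, from a static minimization problem.

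For the Curie-Weiss model cooled from a low temperature, exactly two bad magnetizations remain. This disproves the conjecture of Ermolaev and K\"ulske that they proliferate and become dense. With an initial field we obtain the whole large-time phase diagram. Under a low-temperature dynamics, even a weakly biased product measure is non-Gibbs at all large times.

For heating in zero field to a critical or high temperature we describe the bad set at every time, and correct the known value of the symmetry-breaking temperature. For heating to a very low temperature we find at least three simultaneous bad points, so the previously stated scenario fails there.
\end{abstract}

\section{Introduction}

A Gibbs measure can lose the Gibbs property in finite time under a stochastic dynamics, as van Enter, Fern\'andez, den Hollander and Redig discovered for the Ising model \cite{EFHR02}. K\"ulske and Le Ny \cite{KL} analyzed the mean-field version for independent spin flips. Ermolaev and K\"ulske \cite{EK} then allowed the dynamics to have a temperature of its own. They related the bad magnetizations, where the limiting conditional probabilities jump, to multiple minimizers of a path large deviation functional; see also \cite{EFHR10}.

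The main theorem of \cite{EK} concerns the Curie-Weiss model in zero field. For heating it states that a nonempty bad set is either $\{0\}$ or a symmetric pair, and that pairs occur beyond the root of an explicit cubic. For cooling it states that nonzero bad points exist after a threshold time. Their number is left open, and in \cite[Section 3.4]{EK} it is conjectured to grow until the bad points become dense. Parts of that analysis rest on numerics and on a genericity assumption.

For independent spin flips, Fern\'andez, den Hollander and Mart\'inez \cite{FHM} proved that bad points are the same as points with multiple histories, and obtained the full phase diagram with an initial field. For interacting dynamics the closest work is that of Kraaij, Redig and van Zuijlen \cite{KRZ}. They conjecture that Gibbsianness, uniqueness of histories and differentiability of the time-evolved rate function are equivalent in general. They prove the equivalence of the last two, and give sufficient conditions for the preservation and the loss of differentiability. Meibohm and Esposito \cite{ME} study the onset of the singularity under heating through a Landau expansion.

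The present paper counts the bad points for interacting dynamics. We prove the missing equivalence for analytic spin-flip models, and find the exact number of bad points at large times for all of them. For the model of \cite{EK} this answers the question on cooling. We also prove a corrected version of their heating scenario when the dynamics is not at low temperature.

\subsection{The initial model}

Let $m_N(\s)=\frac1N\sum_i\s_i$ for $\s\in\{-1,1\}^N$. The initial measure is proportional to $e^{-NH(m_N(\s))}$, where $H$ is real analytic in a neighborhood of $[-1,1]$. Its magnetization has the rate function
\[
S_0=I+H-\min(I+H),\qquad I(m)=\tfrac{1+m}2\log(1+m)+\tfrac{1-m}2\log(1-m).
\]
The Curie-Weiss model is $H(m)=-\b m^2/2-hm$ with $\b\ge0$. For it we write $F_{\b,h}=I+H$ and $F_\b=F_{\b,0}$. We denote by $m_\b$ the largest solution of $m=\tanh\b m$, and put $\Delta_\b=-F_\b(m_\b)$.

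\subsection{The dynamics}

Spin $i$ flips at rate $c(\s_i,\frac1N\sum_{j\ne i}\s_j)$, where $c(\pm,\cdot)$ are positive and real analytic in a neighborhood of $[-1,1]$. We speak of a \emph{Glauber dynamics} with inverse temperature $\b'\ge0$ and field $h'$ if $c(-,m)/c(+,m)=e^{2(\b'm+h')}$. The choice made in \cite{EK} is
\begin{equation}\label{rates}
c(\mp,m)=\frac{e^{\pm\b'm}}{\cosh\b'm-m\sinh\b'm}.
\end{equation}
In general we put
\[
r_\pm(m)=\tfrac{1\mp m}2\,c(\mp,m),\qquad u=\tfrac12\log\frac{r_-}{r_+},\qquad p_+=\max(u,0),\qquad p_-=\min(u,0).
\]
Since $u-\artanh$ is analytic on $[-1,1]$, the set $Z=\{u=0\}$ is finite and nonempty. It consists of the rest points of the typical evolution $\dot m=2(r_+-r_-)$.

\subsection{Good and bad magnetizations}

Let $\gamma_{t,N}(\s_1|\alpha)$ be the conditional law of the first spin at time $t$, given a configuration of the other $N-1$ spins with empirical mean $\alpha$. We use the definition of \cite{KL,EK}.

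\begin{defn}\label{good}
A point $m\in(-1,1)$ is \emph{good} at time $t$ if, for every $\alpha$ in a neighborhood of $m$, the kernels $\gamma_{t,N}(\cdot|\alpha_N)$ have a common limit $\gamma_t(\cdot|\alpha)$ along all admissible sequences $\alpha_N\to\alpha$, and this limit is continuous at $\alpha=m$. The other points of $(-1,1)$ are \emph{bad} and form the set $\BB_t$. The model is \emph{Gibbs} at time $t$ if $\BB_t=\emptyset$.
\end{defn}

\subsection{Main theorems}

The least cost of moving from $x$ to $y$ in unlimited time is the quasi-potential \cite{FW}, which here equals
\[
D(x,y)=\max\Bigl\{\int_x^yp_+(m)\,dm,\ \int_x^yp_-(m)\,dm\Bigr\}.
\]
For $z\in Z$ consider the static problem
\begin{equation}\label{static}
\Lambda(z)=\min_{x\in[-1,1]}\{S_0(x)+D(x,z)\}.
\end{equation}
We call its minimizers the \emph{sources of $z$}, and write $\Sigma$ for the set of sources of all $z\in Z$. An \emph{optimal history} is a minimizer of the path problem \eqref{St} below.

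\begin{thm}[General models]\label{A}
A point of $(-1,1)$ is bad at time $t$ if and only if it has more than one optimal history, and $\sup_{t\ge0}|\BB_t|<\infty$. If $S_0'\equiv u$, the model is Gibbs at all times. Otherwise $\Sigma=\{x_0<\dots<x_n\}$ is finite and the following holds.
\begin{enumerate}
\item For all sufficiently large $t$ there are exactly $n=|\Sigma|-1$ bad points $m_1(t)<\dots<m_n(t)$.
\item Let $z_i$ be the rest point nearest to $x_i$ among those of which $x_i$ is a source. As $t\to\infty$, $m_i(t)$ converges to the unique $m\in[z_{i-1},z_i]$ with
\begin{equation}\label{maxwell}
\Lambda(z_{i-1})+D(z_{i-1},m)=\Lambda(z_i)+D(z_i,m).
\end{equation}
\end{enumerate}
\end{thm}

Degenerate rest points and ties in \eqref{static} are allowed. We next turn to the setting of \cite{EK}. For $\b>\max(1,\b')$ recall from there the time
\[
\tn=\frac1{4(1-\b')}\log\frac{\b-\b'}{\b-1},
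\]
to be read as $1/(4(\b-1))$ when $\b'=1$, and the cubic
\[
\Pi(\b,\b')=4\b^3+12\b\b'-6\b^2(1+\b')-\b'(3+3\b'-\b'^2).
\]

\begin{thm}[Curie-Weiss model in zero field]\label{B}
Let $h=0$ and take the rates \eqref{rates}. If $\b\le1$ or $\b=\b'$, the model is Gibbs at all times. Otherwise there is $t_0\in(0,\infty)$ such that it is Gibbs if and only if $t\le t_0$, and the following holds.
\begin{enumerate}
\item \emph{Cooling, $1<\b<\b'$.} The point $0$ is always good. For all large $t$ we have $\BB_t=\{\pm m_c(t)\}$, and $m_c(t)$ converges to the unique $m\in(0,m_{\b'})$ with $F_{\b'}(m)=\Delta_\b-\Delta_{\b'}$.
\item \emph{Heating to a low temperature, $1<\b'<\b$.} For all large $t$ we have $\BB_t=\{0\}$.
\item \emph{Heating to a critical or high temperature, $\b'\le1<\b$.} The equation
\begin{equation}\label{SB}
\Pi(\b,\b')=4\b'(1-\b')(3-3\b'+\b'^2)\int_0^1\frac{r^4\,dr}{\sqrt{4(\b-\b')(\b-1)+(1-\b')^2r^2}}
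\end{equation}
has a unique solution $\b=\SB(\b')>1$.
\begin{enumerate}
\item If $\b\le\SB$, then $t_0=\tn$ and $\BB_t=\{0\}$ for all $t>t_0$.
\item If $\b>\SB$, there is $t_1\in(t_0,\infty)$ such that $\BB_t=\{\pm m_c(t)\}$ with $m_c(t)>0$ for $t_0<t<t_1$, and $\BB_t=\{0\}$ for $t\ge t_1$.
\end{enumerate}
\item \emph{Further bad points at intermediate times.} Let $\b'$ be sufficiently large and $t=1/16$. Then $|\BB_t|\ge3$ if $\b=\b'+1$, and $|\BB_t|\ge4$ if $\b=\b'-1$.
\end{enumerate}
\end{thm}

Gibbsianness for $\b\le1$ and the existence of a threshold time are already asserted in \cite[Theorem 1.3]{EK}, and the case $\b'=0$ is due to \cite{KL,FHM}. The scenario of part 3 is stated in \cite{EK} for every $\b'$, with $\SB$ the largest root of $\Pi$. For $0<\b'<1$ the true threshold is strictly larger: the right-hand side of \eqref{SB} comes from the cubic term of the Euler-Lagrange flow, which is lost by linearizing. For large $\b'$, part 4 shows that the scenario fails whatever the threshold. We do not determine the full diagram at intermediate times when $\b'>1$.

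\begin{thm}[Curie-Weiss model with fields]\label{C}
Take any Glauber dynamics with $(\b',h')\ne(\b,h)$. Then $|\BB_t|\le2$ for all large $t$.

Now let $h'=0$ and $h\ge0$. Let $m_+\ge0$ be the largest global minimizer of $F_{\b,h}$, and let $m_-$ be its negative local minimizer, if there is one. Then
\[
\Lambda(0)=\begin{cases}\Delta_{\b'}&\text{if }m_+\ge m_{\b'},\\[2pt]
-F_{\b,h}(m_+)-\dfrac{h^2}{2(\b'-\b)}&\text{if }m_+<m_{\b'}.\end{cases}
\]
For all large $t$, each of the following conditions that holds contributes one bad point, and there are no others.
\begin{enumerate}
\item[(i)] $0<m_+<m_{\b'}$. The bad point converges to the $m\in[0,m_{\b'}]$ with $F_{\b'}(m)+\Delta_{\b'}=\Lambda(0)$.
\item[(ii)] $m_-$ exists and $S_0(m_-)\le\Lambda(0)$. The bad point converges to the $m\in[-m_{\b'},0]$ with $F_{\b'}(m)+\Delta_{\b'}=\Lambda(0)-S_0(m_-)$.
\end{enumerate}
\end{thm}

For $\b'\le1$ and $h>0$ the model is therefore Gibbs at large times, as found in \cite{FHM} for $\b'=0$. For $\b'>1$ a small field can have the opposite effect. Condition (i) holds whenever $0<h<(\b'-\b)m_{\b'}$, even for the product measure $\b=0$.

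\subsection{Strategy of proof and phase-space picture}

As in \cite{EK}, we transport the curve of allowed initial conditions by the Euler-Lagrange flow. Periodic orbits fold this curve again and again, but at large times the folds are not optimal. The optimal initial points form a decreasing family of compact sets, which shrinks to $\Sigma$. The main step is to show that optimal histories starting near the same source never meet. Exactly one bad point is then left between consecutive sources.

The description of the limiting rate function through \eqref{static} is familiar from Freidlin-Wentzell and weak KAM theory \cite{FW,Fa}, but uniform convergence does not count singularities. The use of expansion near minimizing orbits to control shocks has a precedent in \cite{EKMS}, for the randomly forced Burgers equation.

Section 2 identifies the limiting conditional probabilities. Section 3 proves Theorem \ref{A}, and Section 4 treats the Curie-Weiss model. Two estimates are proved in the Appendix. The letter $C$ denotes positive constants which may change from line to line.

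\section{Path large deviations and limiting conditional probabilities}

The generalized energy of the dynamics is
\begin{equation}\label{Ham}
\HH(m,p)=r_+(e^{2p}-1)+r_-(e^{-2p}-1)=4\sqrt{r_+r_-}\,\sinh p\,\sinh(p-u),
\end{equation}
and its Lagrange density is $j(m,v)=\sup_p(pv-\HH(m,p))$. We use the following known results, see \cite[Section 2]{KRZ} and the proofs and references given there. The hypotheses of \cite{KRZ} hold because $r_\pm$ are smooth, positive in $(-1,1)$ and vanish only at $\pm1$ respectively, to first order, while $S_0'(m)\to\pm\infty$ as $m\to\pm1$.

\begin{prop}[\cite{KRZ}]\label{known}
The magnetization at time $t$ satisfies a large deviation principle with speed $N$ and rate function
\begin{equation}\label{St}
S_t(m)=\inf_{\varphi:\,\varphi(t)=m}\Bigl\{S_0(\varphi(0))+\int_0^tj(\varphi,\dot\varphi)\,ds\Bigr\},
\end{equation}
where $\varphi$ is absolutely continuous. Let $t>0$ and $m\in(-1,1)$. The infimum is attained. Every minimizer stays in $(-1,1)$ and is the first component of a solution of
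\begin{equation}\label{char}
\dot X=\HH_p(X,P),\qquad \dot P=-\HH_m(X,P),\qquad X(0)=x,\quad P(0)=S_0'(x).
\end{equation}
The minimizer is unique if and only if $S_t$ is differentiable at $m$.
\end{prop}

Conditional probabilities are ratios of exponentially small quantities, so a large deviation principle alone does not determine them. The additional input is a one-sided bound of Oleinik type \cite{Ol} for the finite system. Let $\mu_k(t)$ be the probability at time $t$ of one given configuration with $k$ plus spins, and let $\ell_k=\log(\mu_{k+1}/\mu_k)$.

\begin{lem}\label{discrete}
There are $C,\kappa<\infty$ such that $|\ell_k(t)|\le C$ and $\ell_k(t)-\ell_{k-1}(t)\ge-\kappa/N$ for all $t\ge0$, all large $N$ and all $k$.
\end{lem}

The proof is in Appendix \ref{app1}.

\begin{thm}\label{kernel}
The function $H_t=S_t-I$ is bounded and Lipschitz in $(t,m)\in[0,\infty)\times[-1,1]$, and $H_t(m)-\kappa m^2/8$ is concave in $m$. If $H_t$ is differentiable at $\alpha\in(-1,1)$ and $\alpha_N\to\alpha$, then
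\begin{equation}\label{gamma}
\lim_{N\to\infty}\gamma_{t,N}(\s_1|\alpha_N)=\frac{e^{-\s_1H_t'(\alpha)}}{2\cosh H_t'(\alpha)}.
\end{equation}
\end{thm}

\begin{proof}
Let $H_t^N$ interpolate linearly the values $-\frac1N\log(2^N\mu_k(t))$ at the points $2k/N-1$. Its slopes are $-\ell_k/2$, and it vanishes somewhere because the measure is normalized. By Lemma \ref{discrete} and the forward equation \eqref{forward}, these functions are uniformly bounded and uniformly Lipschitz in $(t,m)$. If $\tilde H$ is a subsequential uniform limit of $H_t^N$, Stirling's formula gives a large deviation principle with rate function $I+\tilde H$ along the subsequence. Rate functions are unique, so $H_t^N\to H_t$ uniformly.

By Lemma \ref{discrete}, $H_t^N$ minus the interpolation of $\kappa m^2/8$ is concave. For convergent concave functions, the slopes at points tending to $\alpha$ converge whenever the limit is differentiable at $\alpha$. Thus $\ell_k\to-2H_t'(\alpha)$, where $k$ is the number of plus spins in the conditioning. Finally, $\gamma_{t,N}(+|\alpha_N)=e^{\ell_k}/(1+e^{\ell_k})$.
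\end{proof}

At a point where $H_t$ is not differentiable, \eqref{gamma} has different limits from the two sides, so the point is bad. Proposition \ref{finite} below shows that there are finitely many such points. Between them $H_t'$ is continuous by concavity, so all other points are good. With Proposition \ref{known} this gives the equivalence in Theorem \ref{A}.

For interacting dynamics, \eqref{gamma} replaces the formula of \cite[Theorem 2.5]{EK}, which runs one spin along the optimal history and omits its effect on the other spins. The difference is visible when $\b=\b'>0$. The kernel is then the equilibrium one, whereas a spin driven along a strictly monotone history lags behind equilibrium.

\section{Phase-space geometry and the number of histories}

\subsection{Characteristics and optimal initial points}

We call the solution $X(s,x)$ of \eqref{char} the \emph{characteristic} of $x$. We write $J=\partial_xX$, and $E(x)=\HH(x,S_0'(x))$ for its conserved energy. By \eqref{Ham},
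\begin{equation}\label{speed}
|\dot X|=v(X,E(x)),\qquad v(m,E)=2\sqrt{(E+r_++r_-)^2-4r_+r_-}.
\end{equation}
To include the boundary, use the canonical momentum $y=p-\artanh m$. Then $y(0)=H'(x)$ and
\[
2\HH=c(-,m)\bigl[(1+m)e^{2y}-(1-m)\bigr]+c(+,m)\bigl[(1-m)e^{-2y}-(1+m)\bigr],
\]
which is analytic across $m=\pm1$. At $m=\pm1$ the velocity points strictly outward for every $y$. Conservation of energy bounds $(1\pm m)e^{\pm2y}$. Hence $2\dot y=-c(-,m)e^{2y}+c(+,m)e^{-2y}+O(1)$, and $y$ stays bounded. So the characteristic of any $x\in[-1,1]$ either exists forever in $(-1,1)$ or exits transversally. It is analytic in $(s,x)$ up to and slightly beyond the exit.

Let $K_t$ be the set of $x\in[-1,1]$ whose characteristic stays in $[-1,1]$ during $[0,t]$ and is an optimal history of its endpoint.

\begin{lem}\label{basic}
\begin{enumerate}
\item[(a)] The sets $K_t$ decrease in $t$, and $\{(t,x):x\in K_t\}$ is closed.
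\item[(b)] If $s<t$, $x\in K_s$, $\tilde x\in K_t$ and $X(s,x)=X(s,\tilde x)$, then $x=\tilde x$. The map $X(t,\cdot):K_t\to[-1,1]$ is continuous, nondecreasing and onto.
\item[(c)] If $x\in K_t$, then $J(s,x)>0$ for $s<t$, and $X(t,\cdot)$ is not constant near $x$.
\item[(d)] Suppose that $x_1<x_2$ in $K_t$ satisfy $X(t,x_1)=X(t,x_2)$. Then there are $s<t$ and $x\in(x_1,x_2)$ with $J(s,x)=0$ and $J>0$ on $[0,s)\times[x_1,x_2]$. Up to time $s$, all characteristics from $[x_1,x_2]$ lie between those of $x_1$ and $x_2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Initial segments of optimal histories are optimal. Both $S_t(m)$ and the cost of a characteristic are jointly continuous.

(b) Follow the characteristic of $x$ up to time $s$, and then that of $\tilde x$ up to a time $t'\in(s,t)$. This path is optimal for an interior endpoint, so it is a characteristic. Uniqueness for Hamilton's equations gives $x=\tilde x$. Monotonicity follows. The image is compact and contains $(-1,1)$.

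(c) The first claim is Jacobi's necessary condition \cite{GF}. If $J(s,x)=0$, the variation equal to $J$ before time $s$ and to zero afterwards annihilates the nonnegative second variation. It must then be $C^1$, which forces $\dot J(s,x)=0$ and contradicts $J(0,x)=1$.

For the second claim let $t>0$, and suppose that $X(t,\cdot)\equiv m$ near $x$. Consider the initial points whose characteristic stays in $[-1,1]$ during $[0,t]$ and near which $X(t,\cdot)\equiv m$. This set is closed in $[-1,1]$ by analyticity. It is open because a characteristic which has left cannot return. So it contains $1$, whose characteristic leaves at once, a contradiction.

(d) As long as $J>0$ on $[x_1,x_2]$, the characteristics are ordered and so cannot exit before time $t$. If this lasted throughout $[0,t)$, then $X(t,\cdot)$ would be constant on $[x_1,x_2]$, contrary to (c). Take for $s$ the first time at which $J$ vanishes. By (c) it does not vanish at $x_1$ or $x_2$.
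\end{proof}

A \emph{gap} of $K_t$ is a bounded component of $\mathbb R\setminus K_t$. By (b), the two ends of a gap have the same image.

\begin{prop}\label{finite}
The number of points with several optimal histories is bounded on bounded time intervals.
\end{prop}

\begin{proof}
Otherwise there are at least $n^2$ such points at times $t_n$, with $(t_n)$ bounded. For each of them choose two preimages in $K_{t_n}$. The intervals which these pairs span are disjoint, so $n$ of them lie in an interval of length at most $2/n$. Along a subsequence, $t_n\to t$ and these intervals shrink to a point $x\in K_t$. The function $X$ is analytic near $(t,x)$. By Rolle's theorem $J(t_n,\cdot)$ has $n$ zeros tending to $x$. Repeated use of Rolle's theorem shows that $J(t,\cdot)$ vanishes to infinite order at $x$. This contradicts Lemma \ref{basic}(c).
\end{proof}

From now on we may identify $\BB_t$ with the set of points of $(-1,1)$ having several preimages in $K_t$. If $S_0'\equiv u$, all characteristics solve the same first-order equation $\dot X=\HH_p(X,u(X))$ and never meet, so $\BB_t=\emptyset$. For the rest of this section let $S_0'\not\equiv u$. By \eqref{Ham}, the analytic function $E$ then has finitely many zeros.

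\subsection{Histories which stay optimal forever}

The function $D$ satisfies the triangle inequality, with equality for monotone triples. Since $\HH(m,p_\pm)=0$, we have $j(m,v)\ge p_\pm v$. Thus every path from $x$ to $y$ has action at least $D(x,y)$. Equality holds for the solutions of energy zero. Those which are not at rest move to the right with $P=p_+$, or to the left with $P=p_-$, and converge to the next point of $Z$ if there is one.

A solution of small positive energy joins two given interior points $x,y$ in finite time, and its action is at most $\int p\,dm=D(x,y)+o(1)$. Waiting at a point of $Z$ costs nothing. Therefore
\begin{equation}\label{upper}
S_t(m)\le\Lambda(z)+D(z,m)+o(1)\qquad(t\to\infty,\ z\in Z).
\end{equation}
The error is uniform in $m$, because the $S_t$ are equicontinuous by Theorem \ref{kernel}.

\begin{lem}\label{forever}
The set $\Sigma$ is a finite subset of $(-1,1)$, and $\bigcap_tK_t=\Sigma$. The characteristic of $x_i$ has energy zero and converges to $z_i$.
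\end{lem}

\begin{proof}
Let $x$ be a source of $z$. It is interior since $S_0'(\pm1)=\pm\infty$. Differentiating \eqref{static} gives $S_0'(x)=p_+(x)$ if $x\le z$, and $S_0'(x)=p_-(x)$ if $x\ge z$. So $E(x)=0$, and $\Sigma$ is finite. The characteristic rests, or converges to the first point of $Z$ in the direction of $z$. With $m=X(t,x)$, we have for every $\tilde x$
\[
S_0(\tilde x)+D(\tilde x,m)\ge\Lambda(z)-D(m,z)=S_0(x)+D(x,m).
\]
The right-hand side is the cost of the characteristic, so $x\in K_t$.

Conversely, let $x\in\bigcap_tK_t$. Along its characteristic, $j=r_+\psi(2P)+r_-\psi(-2P)$ with $\psi(q)=qe^q-e^q+1$. If $E(x)\ne0$, then $|P|$, and hence $j$, is bounded away from zero. This is impossible because $S_t$ is bounded. So $E(x)=0$, and the characteristic converges monotonically to some $z\in Z$. By \eqref{upper},
\[
S_0(x)+D(x,z)=\lim_{t\to\infty}S_t(X(t,x))\le\Lambda(z).
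\]
Hence $x$ is a source of this limit point. A point outside $Z$ can be a source only for rest points on one side of it, since $p_+\neq p_-$ there. This identifies the limit with $z_i$.
\end{proof}

\subsection{Histories from the same source do not meet}

\begin{prop}\label{inj}
Every $x_*\in\Sigma$ has a neighborhood $O$ such that $X(t,\cdot)$ is injective on $K_t\cap O$ for all $t$.
\end{prop}

\begin{proof}
By Lemma \ref{basic}(b), no other optimal history meets the characteristic of $x_*$. Our class of models is invariant under $m\mapsto-m$, so it suffices to consider initial points slightly to the right of $x_*$. There $E$ and $E'$ have the same constant nonzero sign. Also $S_0'>p_-$ there. Otherwise $S_0(x)+D(x,x_*)<S_0(x_*)$, and $x_*$ would not be a source.

Suppose first that $E>0$. Then $S_0'>p_+$, and the characteristics always move to the right. If two of them met, the one coming from behind would have the smaller energy, and by \eqref{speed} the smaller speed at the meeting point. This is impossible.

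Suppose now that $E<0$, that is, $p_-<S_0'<p_+$. Let $(z,z')$ be the component of $(-1,1)\setminus Z$ with $z\le x_*<z'$. Because $S_0'<p_+$, the point $x_*$ is not a source of any rest point to its right. Hence $z\in Z$ and $S_0'(x_*)=p_-(x_*)$. The characteristic of $x_*$ rests at $z$ or decreases to $z$. Characteristics of negative energy cannot reach $Z$, where $\HH\ge0$.

\smallskip\noindent
\emph{Step 1: Optimal histories avoid the next rest point.} If $z'=1$, put $\bar m=1$. If $z'\in Z$, we claim that there is $\bar m\in(x_*,z')$ such that $X(s,x)\le\bar m$ whenever $x\in K_s$ is close enough to $x_*$. If not, there are $\xi_k\downarrow x_*$ with $\xi_k\in K_{s_k}$ and $X(s_k,\xi_k)\to z'$. Continuous dependence forces $s_k\to\infty$. Then \eqref{upper} gives $S_0(x_*)+D(x_*,z')\le\Lambda(z')$, so $x_*$ is a source of $z'$, a contradiction.

By Lemma \ref{basic}(d), it remains to prove the following for every $x>x_*$ close to $x_*$, optimal or not: $J(s,x)>0$ as long as the characteristic has not passed $\bar m$.

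\smallskip\noindent
\emph{Step 2: A cooperative system near $z$.} On $(z,z')$ put $\theta=|u|$ and use the canonical momentum $w=p-p_-(m)$. Both $\theta$ and $p_-$ extend analytically across $z$. By \eqref{Ham},
\[
\HH=-\alpha\,w(\theta-w),\qquad \dot w=wQ,\qquad Q=\partial_m[\alpha(\theta-w)],
\]
where $\alpha(m,w)$ is positive and analytic. Negative energy means $0<w<\theta$, and $\dot X$ has the sign of $2w-\theta$. For a constant $A$ set $L=w_x/w-AJ$. We have
\begin{equation}\label{lin}
\dot J=\HH_{mw}J+\HH_{ww}w_x,\qquad \frac d{ds}\frac{w_x}w=Q_mJ+Q_ww_x,\qquad \HH_{mw}=-Q-wQ_w.
\end{equation}
It follows that
\begin{equation}\label{coop}
\dot J=O(1)\,J+w\HH_{ww}L,\qquad \dot L=\bigl(Q_m+AQ+O(w)\bigr)J+O(w)\,L,
\end{equation}
with constants depending on $A$.

Let $k\ge1$ be the order of the zero of $\theta$ at $z$. As $m\downarrow z$ with $0<w<\theta$,
\[
\theta'>0,\qquad\theta=o(\theta'),\qquad\theta''\ge-C\theta',\qquad Q=\alpha\theta'+O(\theta),\qquad Q_m=\alpha\theta''+O(\theta').
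\]
Choose first $A$ large and then $\rho$ small. In the strip $z<m\le z+\rho$ both off-diagonal coefficients in \eqref{coop} are then positive, and
\begin{equation}\label{Qlow}
Q\ge C^{-1}\theta^{1-1/k}\ge C^{-1}w^{1-1/k}.
\end{equation}
We also require $z+\rho<\bar m$, and $z+\rho<x_*$ if $x_*>z$.

\smallskip\noindent
\emph{Step 3: Entering the strip.} At time zero, $w$ is an analytic function of $x$ which vanishes at $x_*$ and is positive to its right. So $w_x/w\to+\infty$ as $x\downarrow x_*$. If $x_*=z$, the characteristic starts in the strip with $J=1$ and $L\to\infty$.

If $x_*>z$, then $w\equiv0$ along the characteristic of $x_*$. There $\dot w_x=Qw_x$, so $w_x\ge0$, and $J>0$ by \eqref{lin}. Nearby characteristics enter the strip after a bounded time. Until then $J$ is positive and bounded, and $w_x/w$ changes by a bounded amount. In both cases, therefore, $J>0$ at entry, and the entry value $L_0$ of $L$ tends to $+\infty$ as $x\downarrow x_*$.

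\smallskip\noindent
\emph{Step 4: Passing through the strip.} By Step 2, $J$ and $L$ stay positive inside the strip. By \eqref{Qlow}, $\int w\,ds=\int dw/Q$ over the visit is bounded uniformly in $x$. Since $\dot L\ge-CwL$, we get $L\ge L_0/C$.

If the characteristic never leaves the strip, we are done. Otherwise it leaves at a time $s_1$ with $\dot X\ge0$, hence with $w\ge\theta(z+\rho)/2$. The duration of the visit tends to infinity as $x\downarrow x_*$, by continuous dependence. As $Q$ is bounded, $w\ge1/C$ on $[s_1-1,s_1]$. On this interval $\dot J\ge-CJ+L_0/C$, and so $J(s_1,x)\to\infty$.

\smallskip\noindent
\emph{Step 5: After the strip.} For small $|E|$, the speed $v(m,E)$ is smooth and bounded away from zero on $[z+\rho,\bar m]$. The characteristic crosses this interval in bounded time, and $\dot J=v_mJ+v_EE'(x)$ has bounded coefficients. Since $J(s_1,x)\to\infty$, $J$ stays positive when $x$ is close to $x_*$.
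\end{proof}

\subsection{The bad points at large times}

\begin{proof}[Proof of Theorem \ref{A}]
Choose disjoint closed intervals $O_i$ around the points $x_i$ as in Proposition \ref{inj}. By Lemma \ref{forever} and compactness, $K_t\subset\bigcup_iO_i$ for large $t$. The sets $X(t,K_t\cap O_i)$ are compact, nonempty and ordered, and they cover $[-1,1]$. Hence they are consecutive intervals, and points with several preimages are exactly their common endpoints $m_1(t),\dots,m_n(t)$. By Lemma \ref{basic}(b),
\[
X(t,x_{i-1})<m_i(t)<X(t,x_i),
\]
so these points are distinct and interior. This proves part 1. Together with Proposition \ref{finite} it gives the uniform bound.

Let $m_i(t)\to m$ along a sequence $t\to\infty$. Then $m\in[z_{i-1},z_i]$. For each $k\in\{i-1,i\}$, the point $m_i(t)$ has an optimal initial point $\xi_t\to x_k$. For fixed $s$,
\[
S_t(m_i(t))\ge S_s(X(s,\xi_t))+D(X(s,\xi_t),m_i(t)).
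\]
Let $t\to\infty$ and then $s\to\infty$, and compare with \eqref{upper}. We obtain $S_t(m_i(t))\to\Lambda(z_k)+D(z_k,m)$ for both values of $k$, which is \eqref{maxwell}. The difference of the two sides of \eqref{maxwell} has derivative $|u|$ on $[z_{i-1},z_i]$, so the solution is unique.
\end{proof}

\section{The Curie-Weiss model: Fields, thresholds, symmetry breaking}

\subsection{Sources and the large-time phase diagram}

\begin{proof}[Proof of Theorem \ref{C}]
Here $u=F_{\b',h'}'$, and $S_0'-u=(\b'-\b)x+h'-h$ has at most one zero. Any other source satisfies $S_0'(x)=0\ne u(x)$. Near such a point $D(\cdot,z)$ is constant, so the point is a local minimizer of $F_{\b,h}$. There are at most two of these. Hence $|\Sigma|\le3$.

Let $h'=0$ and $h\ge0$. If $\b'\le1$, then $Z=\{0\}$ and $D(\cdot,0)=0$. So $\Sigma$ is the set of global minimizers of $S_0$, and the claims follow with $m_{\b'}=\Delta_{\b'}=0$.

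Let $\b'>1$, so that $Z=\{0,\pm m_{\b'}\}$. We have $D(x,0)=-F_{\b'}(x)$ for $|x|\le m_{\b'}$, and $D(x,0)=\Delta_{\b'}$ otherwise. Further, $D(x,\pm m_{\b'})$ vanishes for $\pm x\ge0$ and equals $D(x,0)$ otherwise.

The only source of $m_{\b'}$ is $m_+$, and $\Lambda(m_{\b'})=0$.

To find the sources of $0$, note that
\[
S_0(x)+D(x,0)=\tfrac12(\b'-\b)x^2-hx-F_{\b,h}(m_+)\qquad(|x|\le m_{\b'}).
\]
The inequality $m_+<m_{\b'}$ is equivalent to $S_0'(m_{\b'})=(\b'-\b)m_{\b'}-h>0$. If it holds, then $S_0(x)>S_0(m_{\b'})$ for $|x|>m_{\b'}$. The only source is then the vertex $h/(\b'-\b)\in[0,m_{\b'})$. It is smaller than $m_+$ unless $m_+=0$, in which case the two coincide. If the inequality fails, the quadratic has no minimum in $(-m_{\b'},m_{\b'})$, and the sources are the global minimizers of $S_0$. This gives the formula for $\Lambda(0)$.

For $z=-m_{\b'}$, the minimum in \eqref{static} over $x\ge0$ is $\Lambda(0)$, and it is attained only at sources of $0$. A negative source must be a local minimizer of $S_0$, hence equal to $m_-$. It is a source exactly when $S_0(m_-)\le\Lambda(0)$.

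Thus $\Sigma$ consists of $m_+$, of the further point $h/(\b'-\b)$ under (i), and of $m_-$ under (ii). When $|\Sigma|>1$, the corresponding rest points are $m_{\b'}$, $0$ and $-m_{\b'}$. Theorem \ref{A} gives the count, and \eqref{maxwell} reduces to the stated equations.
\end{proof}

For $h=0$ and $1<\b<\b'$ we have $\Sigma=\{-m_\b,0,m_\b\}$ and $\Lambda(0)=\Delta_\b$. The point $0$ is always good by Lemma \ref{basic}(b). For $h=0$ and $\b>\max(1,\b')$ we have $\Sigma=\{\pm m_\b\}$, and the single bad point is $0$ by symmetry. This proves parts 1 and 2 of Theorem \ref{B}.

\subsection{The threshold time}

From now on $h=0$ and the rates are \eqref{rates}. Then $r_++r_-=1$ and
\[
\HH=\cosh2p-T(m)\sinh2p-1,\qquad T=\tanh u=\frac{m\cosh\b'm-\sinh\b'm}{\cosh\b'm-m\sinh\b'm}.
\]
The next lemma is an order-preservation argument of the kind used in \cite{KRZ}.

\begin{lem}\label{outer}
All optimal initial points of a bad point lie in $(-m_\b,m_\b)$.
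\end{lem}

\begin{proof}
We first check that $T''=(1-T^2)(u''-2Tu'^2)\ge0$ on $[0,1)$. Since $u''=2m/(1-m^2)^2$, this is clear where $T\le0$. Where $T>0$, convexity of $u$ gives $0<u'\le1/(1-m^2)$, and $T\le m$ finishes the check.

For $x\ge m_\b$ we have $P\ge0$ and $X\ge0$ at all times. The system
\[
\dot J=\HH_{mp}J+\HH_{pp}P_x,\qquad \dot P_x=T''(X)\sinh(2P)\,J-\HH_{mp}P_x
\]
has nonnegative off-diagonal coefficients, with $J(0)=1$ and $P_x(0)=S_0''(x)\ge0$. Hence $J>0$. The characteristics of $\pm m_\b$ have cost zero and are optimal forever. The claim follows from Lemma \ref{basic}(b),(d) and symmetry.
\end{proof}

In particular the model is always Gibbs if $\b\le1$. The case $\b=\b'$ is covered by Theorem \ref{A}. In the remaining cases, Lemmas \ref{outer} and \ref{basic} show that $\BB_t\ne\emptyset$ if and only if $[-m_\b,m_\b]\not\subset K_t$. By Lemma \ref{basic}(a), the set of such $t$ is open and is stable under increasing $t$. It contains all large $t$ by Theorem \ref{C}. It contains no small $t$, by Lemma \ref{basic}(d) and $J(0,\cdot)=1$. So it equals $(t_0,\infty)$ with $0<t_0<\infty$.

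For the rest of Section 4 and in Appendix \ref{app2} we parametrize characteristics by the doubled time $s=2t$. The sets $K_t$ and $\BB_t$ keep their meaning. With $a=1-\b'$ and $\l=2(\b-\b')$, equations \eqref{char} give
\begin{equation}\label{newton}
\ddot X=f(X),\quad f=TT',\qquad \dot X(0,x)=-G(x),\quad G(x)=\sinh\l x-T(x)\cosh\l x,
\end{equation}
and
\begin{equation}\label{energy}
\dot X^2=V(x)^2-1+T(X)^2,\qquad V(x):=1+E(x)=\cosh\l x-T(x)\sinh\l x.
\end{equation}
Near zero, $T(m)=am+\frac13(1-a^3)m^3+O(m^5)$. At $x=0$ we therefore have $\ddot J=a^2J$, $J(0)=1$ and $\dot J(0)=a-\l$. If $\b>\max(1,\b')$, this function vanishes at $s_0=2\tn$. Lemma \ref{basic}(c) and symmetry then give
\begin{equation}\label{zero}
0\in\BB_t\qquad\text{for all }t>\tn.
\end{equation}

\subsection{Heating to a critical or high temperature}

We prove part 3 of Theorem \ref{B}. Let $\b'\le1<\b$. For $x\in(0,m_\b)$ we have $E(x)>0$, and the characteristic moves to the left. It reaches zero at time
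\[
\tau(x)=\int_0^x\bigl(V(x)^2-1+T(m)^2\bigr)^{-1/2}dm.
\]
There it meets its mirror image, so it is not optimal afterwards. Let $s_c(x)\le\infty$ be the first zero of $J(\cdot,x)$. Both $J$ and $\dot X$ solve $\ddot J=f'(X)J$, and $\dot X$ has no zero. By Sturm's separation theorem, $J$ has at most one zero. Since $\tau'=J/|\dot X|$ at time $\tau$,
\[
U:=\{x\in(0,m_\b):s_c(x)<\tau(x)\}=\{\tau'<0\}.
\]
Near $m_\b$ we have $V'<0$ and hence $\tau'>0$. Consequently the position $X(s_c(x),x)$ of the fold is positive on $U$ and tends to zero at both ends of each component of $U$.

The shape of this fold is governed by $W=J\dot J_x-\dot JJ_x$. From \eqref{newton},
\begin{equation}\label{W}
W(s,x)=-G''(x)+\int_0^sJ^3f''(X)\,ds'.
\end{equation}
Put $\bar s=\min(s_c,\tau)$ and $\bar W(x)=W(\bar s(x),x)$. On $U$, implicit differentiation gives
\begin{equation}\label{fold}
s_c'=\bar W/\dot J^2,\qquad \frac d{dx}X(s_c(x),x)=-|\dot X|\,s_c'.
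\end{equation}

\begin{lem}\label{cross}
If $x\in(0,m_\b)$ and $\bar W(x)=0$, then $W_x(\bar s(x),x)>0$.
\end{lem}

The proof is in Appendix \ref{app2}. The function $\bar s$ is locally Lipschitz. Also $\dot W=J^3f''(X)$ vanishes at time $\bar s$, since $J=0$ or $X=0$ there. So $\bar W'>0$ at every zero of $\bar W$. Hence $\bar W$ has at most one zero, at which it passes from negative to positive values. By \eqref{fold}, each component of $U$ contains such a zero.

\smallskip\noindent
\emph{The threshold.} As $x\downarrow0$ we have $\bar s(x)\to s_0$. Moreover
\[
G'''(0)=\l^3-3a\l^2-2(1-a^3)=2\Pi,\qquad f'''(0)=8a(1-a^3),
\]
and $\dot J^2=\l(\l-2a)+a^2J^2$ at $x=0$. Let $R$ denote the right-hand side of \eqref{SB}. Using $J$ as integration variable in \eqref{W}, we find
\[
q:=\lim_{x\downarrow0}\frac{\bar W(x)}x=-G'''(0)+f'''(0)\int_0^{s_0}J(s,0)^4\,ds=2(R-\Pi).
\]
On $\b>1$, which means $\l>2a$, the cubic $\Pi$ increases strictly from $-1-a^3$ to infinity. The function $R$ is nonnegative and nonincreasing in $\b$. So $\SB$ exists and is unique, and $q$ has the sign of $\SB-\b$.

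\smallskip\noindent
\emph{The case $\b\le\SB$.} If $\b<\SB$, then $\bar W$ is positive near zero and hence everywhere. So $U=\emptyset$, that is, $\tau'\ge0$. This inequality extends to $\b=\SB$ by continuity. A positive bad point would produce a point of $U$ by Lemmas \ref{outer} and \ref{basic}(d), so there is none. If $0$ is bad at time $t$, then $2t=\tau(x)$ for some $x>0$. The function $\tau$ is analytic, nonconstant and nondecreasing, so $2t>\tau(0+)=s_0$. With \eqref{zero} this proves (a).

\smallskip\noindent
\emph{The case $\b>\SB$.} We have $q=-\dot JJ_{xx}$ at $(s_0,0)$. Expanding $X(\tau(x),x)/x=0$ gives
\[
\tau(x)=s_0+\frac{q\,x^2}{6\dot J(s_0,0)^2}+O(x^4).
\]
As $q<0$, the set $U$ contains all small $x>0$. Thus $U$ is a single interval $(0,\xi_2)$, and it contains the zero $\xi_1$ of $\bar W$. By \eqref{fold}, $s_c$ decreases strictly on $(0,\xi_1)$ and increases strictly on $(\xi_1,\xi_2)$.

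By Lemma \ref{basic}(d), two optimal initial points of a positive bad point enclose a local minimizer of $s_c$ in $U$, with value less than $2t$. This minimizer must be $\xi_1$. Hence there is at most one positive bad point, and there is none unless $2t>s_c(\xi_1)$.

Suppose that $0$ is bad at time $t$, with optimal initial point $x>0$. By Lemma \ref{basic}(c), $x\ge\xi_2$. Therefore
\[
2t=\tau(x)\ge\tau(\xi_2)=s_c(\xi_2)>s_c(\xi_1).
\]
Optimal initial points of positive endpoints exceed $x$ and cannot enclose $\xi_1$. So $\BB_t=\{0\}$. The set of times at which $0$ is bad is closed, by Lemma \ref{basic}(a) and the bound $x\ge\xi_2$. It is stable under increasing $t$, because the constant history $0$ is no longer optimal at later times by Lemma \ref{basic}(b). By \eqref{zero} it is nonempty, so it equals $[t_1,\infty)$ with $2t_1>s_c(\xi_1)$.

Finally, $2t>s_c(\xi_1)$ implies $\xi_1\notin K_t$ and hence $\BB_t\ne\emptyset$. This proves (b), with $t_0=s_c(\xi_1)/2$. \qed

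\subsection{Further bad points under low-temperature dynamics}

We prove part 4 of Theorem \ref{B}. Let $\b'\to\infty$ with $\l=\pm2$, and let $s=2t=1/8$. Then $m_\b\to1$, and $T\to-1$ locally uniformly in $(0,1)$. For fixed $x\in(0,1)$, both $G(x)$ and $V(x)$ tend to $e^{\l x}$. By \eqref{energy}, the speed is always at most $V(x)$.

\smallskip\noindent
\emph{Heating, $\l=2$.} The function $x-e^{2x}/8$ is positive and strictly decreasing on $[0.8,1]$. By \eqref{energy} it is the limit of $X(1/8,x)$ at $x=0.8$ and at $x=0.9$. These two characteristics have therefore crossed, and one of the two points lies in a gap of $K_t$. The right end $\xi\in(0.8,m_\b]$ of this gap has image at least $\xi-e^{2\xi}/8>0$, since $V(\xi)\le e^{2\xi}$. So there is a positive bad point, and by symmetry a negative one. As $\tn\to0$, the point $0$ is bad too, by \eqref{zero}.

\smallskip\noindent
\emph{Cooling, $\l=-2$.} Now $V\le1$ on $[0,m_\b]$. Consider characteristics from this interval for which $V$ has a limit in $(0,1)$. They obey $\dot X^2=V^2-\cosh^{-2}u(X)$. Fix a large $A$. The layer $\{m\in[0,1):|u(m)|\le A\}$ shrinks to $\{0,1\}$, and $|u'|\to\infty$ uniformly on it. Indeed, $u'\le\frac43-\b'$ for $m\le\frac12$, while $u'\ge\cosh^2(\b'/2-A)-\b'$ on the rest of the layer. One visit to the layer lasts at most
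\[
\frac2{\min|u'|}\int_{\operatorname{arcosh}(1/V)}^A\bigl(V^2-\cosh^{-2}r\bigr)^{-1/2}dr\longrightarrow0.
\]
Outside the layer the speed is arbitrarily close to $V$ when $A$ is large. So the limiting motion has constant speed and is reflected at $0$ and $1$.

For small fixed $x>0$ this gives $X(1/8,x)\to e^{-2x}/8-x$, which is strictly decreasing in $x$. Hence some point of $(0,1/4)$ lies in a gap. The corresponding bad point is less than $3/8$, and it is positive because $0$ is good.

Next, $X(1/8,0.99)\to0.99-e^{-1.98}/8>0.97$. Choose $x\in(0.99,m_\b)$ with $V(x)=1/2$, which is possible since $V(m_\b)=1$. Then $x\to1$ and $X(1/8,x)\to15/16<0.97$. So some point of $[0.99,m_\b)$ lies in a gap, and the corresponding bad point exceeds $0.99-1/8$. With their mirror images we have four bad points. \qed

\section{Appendix}

\subsection{Proof of the finite-volume estimate}\label{app1}

We prove Lemma \ref{discrete}. Let $\xi_k=(2k+1-N)/N$ for $0\le k\le N-1$, and put
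\[
\Phi(\xi,\ell)=c(-,\xi)e^{-\ell}-c(+,\xi),\qquad \Psi(\xi,\ell)=c(+,\xi)e^{\ell}-c(-,\xi).
\]
Write $\Phi_k,\Psi_k$ for their values at $(\xi_k,\ell_k)$. Terms with a vanishing prefactor are omitted below. The forward equation is
\begin{equation}\label{forward}
\dot\mu_k/\mu_k=k\Phi_{k-1}+(N-k)\Psi_k,
\end{equation}
so that
\[
\dot\ell_k=k(\Phi_k-\Phi_{k-1})+(N-1-k)(\Psi_{k+1}-\Psi_k)+\Phi_k-\Psi_k.
\]
Set $g_k=c(+,\xi_k)e^{\ell_k}$. Then $\Psi_k=g_k-c(-,\xi_k)$ and $\Phi_k=c(-,\xi_k)c(+,\xi_k)/g_k-c(+,\xi_k)$. At an index where $g_k$ is maximal and at least $1$, both $\Phi_k-\Phi_{k-1}$ and $\Psi_{k+1}-\Psi_k$ are at most $C/N$. Hence $\dot\ell_k\le C-g_k$ there. The $\ell_k(0)$ are uniformly bounded, so $\max_kg_k$ is bounded uniformly in $t$ and $N$. Reversing all spins gives the lower bound on $\ell_k$.

The differences $\delta_k=\ell_k-\ell_{k-1}$, $1\le k\le N-1$, satisfy
\begin{align*}
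\dot\delta_k={}&(k-1)(\Phi_k-2\Phi_{k-1}+\Phi_{k-2})+(N-1-k)(\Psi_{k+1}-2\Psi_k+\Psi_{k-1})\\
&+2(\Phi_k-\Phi_{k-1})-2(\Psi_k-\Psi_{k-1}).
\end{align*}
Take $\kappa$ so large that all $\delta_k(0)>-\kappa/N$, and let $N\ge\kappa$. Consider a first time at which some $\delta_k$ equals $-\kappa/N$. Then $\ell_{k-2}\le\ell_{k-1}+\kappa/N$ and $\ell_{k+1}\ge\ell_k-\kappa/N$. Now $\Phi$ decreases and $\Psi$ increases in $\ell$. So each of the two second differences is at least the second difference of the same function along a straight line with step $(2/N,-\kappa/N)$.

All these points lie in a compact set independent of $\kappa$, on which $-\Phi_\ell$, $\Psi_\ell$, $\Phi_{\ell\ell}$ and $\Psi_{\ell\ell}$ are at least $1/C$. The second differences are therefore at least $N^{-2}(\kappa^2/C-C\kappa-C)$. The last two terms are each at least $N^{-1}(\kappa/C-C)$. For large $\kappa$ this gives $\dot\delta_k>0$, which is impossible at a first hitting time. \qed

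\subsection{Proof of the crossing inequality}\label{app2}

We prove Lemma \ref{cross}. Let $\b'\le1$. The numerator of $T$ has nonnegative Taylor coefficients. Its denominator is positive on $[0,1]$, and equals $1$ minus a series with nonnegative coefficients and no constant term. So $T$ and $f=TT'$ are odd power series with nonnegative coefficients. In particular $f'(m)$ and $f''(m)/m$ are nonnegative and nondecreasing for $m>0$, and $f'''(m)\ge f''(m)/m$.

Below, $T,f,G$ and their derivatives are evaluated at $x$ unless an argument is shown. Put
\[
y=\l x,\qquad Y=T'''-T''/x\ge0,\qquad M=4T''+xY.
\]
Comparing coefficients gives $T'-xT''/3\le T/x\le T'$. Hence $f''=3T'T''+TT'''\le T'M$.

\smallskip\noindent
\emph{Step 1: The initial velocity.} We have
\[
G''=(\l^2-\omega)\sinh y,\qquad \omega=(T''+\l^2T)\coth y+2\l T'.
\]
Since $x\coth\l x$ has positive derivative, $\omega'>Y\coth y+2\l T''\ge0$. Therefore
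\begin{equation}\label{G3}
-G'''+\l G''\coth y=\omega'\sinh y>Y\cosh y+2\l T''\sinh y\ge\frac{y^2M}{2x}.
\end{equation}
The hypothesis $\bar W(x)=0$ says that $G''=\int_0^{\bar s}J^3f''(X)\,ds\ge0$. As $\omega$ increases, $G$ is convex on $[0,x]$. Direct differentiation gives $G''(m)\le\l^2G(m)$, and convexity gives $G(m)\le mG'(x)$ for $0\le m\le x$. Thus
\begin{equation}\label{G2}
G''\le\frac{y^2G'}x,\qquad 0\le xG'-G=\int_0^xmG''(m)\,dm\le\frac{y^2xG'}3.
\end{equation}
Next insert $\l\ge\omega/\l$ into the first term of $G'=\l\cosh y-T'\cosh y-\l T\sinh y$. This yields
\[
G'\ge T'\cosh y+\frac{\l T}{\sinh y}+\frac{T''\cosh^2y}{\l\sinh y}.
\]
The inequality of arithmetic and geometric means gives $G'\ge T'+2\sqrt{TT''}$. Using $T/x\ge T'-xT''/3$ instead gives
\[
G'\ge T'\Bigl(\cosh y+\frac y{\sinh y}\Bigr)+\frac{xT''}{y\sinh y}\Bigl(\cosh^2y-\frac{y^2}3\Bigr)\ge2T'>0.
\]
Together these imply $f'=T'^2+TT''\le T'^2+\frac14(G'-T')^2\le\frac5{16}G'^2$.

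\smallskip\noindent
\emph{Step 2: The decay of $J$.} On $[0,\bar s]$ we have $0\le X\le x$ and $J\ge0$, and initially $\dot J=-G'$. As long as $\dot J<0$, the equation $\ddot J=f'(X)J$ gives
\[
\dot J^2\ge G'^2-f'(x)(1-J^2)\ge\tfrac{11}{16}G'^2.
\]
So $\dot J\le-\nu$ throughout, where $\nu=\frac45G'$. It follows that $\int_s^{\bar s}J^k\,ds'\le J(s)^{k+1}/((k+1)\nu)$. With $\Gamma=f''/(4\nu)$ we obtain
\begin{equation}\label{Wb}
|W|\le\Gamma J^4,\qquad |W|\le G''\le\Gamma,\qquad \Gamma\le\tfrac5{32}M.
\end{equation}
Let $\zeta=X-xJ$. The quantity $J\dot\zeta-\dot J\zeta=J\dot X-\dot JX$ starts at $xG'-G$ and has derivative $J(f(X)-Xf'(X))\le0$. Hence $\dot\zeta<0$ whenever $\zeta>(xG'-G)/\nu$. Since $\zeta(0)=0$, \eqref{G2} gives
\begin{equation}\label{zeta}
\zeta\le\tfrac5{12}y^2x.
\end{equation}

\smallskip\noindent
\emph{Step 3: Conclusion.} Differentiate \eqref{W} in $x$ at fixed time. The term $3\int(J_x/J)\dot W\,ds$ can be integrated by parts, using $\frac d{ds}(J_x/J)=W/J^2$. The boundary terms vanish by $J_x(0)=0$, $W(\bar s)=0$ and \eqref{Wb}. With all integrals over $[0,\bar s]$, we get
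\[
W_x=-G'''+\int J^4f'''(X)\,ds-3\int\frac{W^2}{J^2}\,ds=\omega'\sinh y-R_1-R_2-R_3.
\]
By \eqref{G2}, \eqref{Wb} and \eqref{zeta}, the three remainders satisfy
\begin{align*}
R_1&:=\frac{y\coth y-1}x\,G''\le\frac13\,\frac{\Gamma y^2}x,\\
R_2&:=\frac{G''}x-\int J^4f'''(X)\,ds\le\int J^3\,\frac{f''(X)}X\,\frac\zeta x\,ds\le\frac5{12}\,\frac{\Gamma y^2}x,\\
R_3&:=3\int\frac{W^2}{J^2}\,ds\le3G''\Gamma\int J^2\,ds\le\frac54\,\frac{\Gamma y^2}x.
\end{align*}
Their sum is at most $2\Gamma y^2/x$. By \eqref{G3} and \eqref{Wb}, $\omega'\sinh y>\frac{16}5\Gamma y^2/x$. Hence $W_x>0$. \qed

\end{document}
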